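# Tight Bounds for Differentially Private and Public-Coin Verification of Distribution Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herman and Rothblum showed that an untrusted prover can establish any label-invariant property of a distribution over $[N]$ at cost $\tilde O(\sqrt N)$, where the cost is the larger of the sample complexity $s$ and the communication complexity $c$. Their verifier shows samples to the prover. The best known cost was $\tilde O(N^{2/3})$ with public coins (Herman) and $\tilde O((N/\varepsilon)^{2/3})$ with differential privacy (Du, Dwork, Tankala and Zhang). It was open whether public coins, or privacy with constant $\varepsilon$, force a cost above $\sqrt N$. We determine the optimal cost in both models, up to logarithmic factors.

- Public-coin protocols with any number of rounds require $s^2c=\tilde\Omega(N^2)$, and this tradeoff is attained. In particular, Herman's exponent $2/3$ is optimal.
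- For every $\varepsilon\ge 1/N$, the optimal cost of $\varepsilon$-differentially private verification, allowing private coins and any number of rounds, is
$$\tilde\Theta\Big((Ne^{-\varepsilon})^{2/3}+\sqrt N+\sqrt{N/\varepsilon}\Big).$$

Both results rest on one lower bound, which already holds for distance from uniformity, entropy and support size. For $\varepsilon\le1$ it is matched by a new one-round public-coin protocol.

## 1 Introduction

How much does it cost to check someone else's analysis of a distribution $D$ over $[N]$? Estimating the entropy, the support size or the distance from uniformity without help takes $\Theta(N/\log N)$ samples [VV11]. In the interactive proof model of Chiesa and Gur [CG18], Herman and Rothblum [HR22, HR23] showed that $\tilde O(\sqrt N)$ samples and bits suffice to verify these quantities. Their result covers every *label-invariant* property, that is, every property closed under permuting the domain.

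These protocols use private coins, and they reveal part of the verifier's sample. Herman [Her24] gave a public-coin protocol of cost $\tilde O(N^{2/3})$. Du, Dwork, Tankala and Zhang [DDTZ26] introduced differentially private (DP) verification. They adapted Herman's protocol to achieve approximate DP at cost $\tilde O((N/\varepsilon)^{2/3})$, for $\varepsilon\ge N^{-o(1)}$. They also showed that private coins do not help one-round protocols when $\varepsilon=O(1/\sqrt s)$ and $\delta$ is small.

The first open problem in [DDTZ26] asks whether the public-coin exponent is $2/3$ or $1/2$. The corresponding question about privacy was also open:

*Can a verifier keep its sample private and still verify at cost $\sqrt N$?*

We show that it cannot, unless $\varepsilon\ge(\frac14-o(1))\ln N$. We also find the optimal cost for every $\varepsilon\ge1/N$. The table omits logarithmic factors.

| Model | Earlier lower bound | Earlier upper bound | This work (tight) |
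|---|---|---|---|
| Public coins, no privacy | $\sqrt N$ | $N^{2/3}$ | $N^{2/3}$ |
| DP, $1/N\le\varepsilon\le1$ | $\sqrt{N/\varepsilon}$ | $(N/\varepsilon)^{2/3}$, as above | $N^{2/3}+\sqrt{N/\varepsilon}$ |
| DP, $\varepsilon\ge1$ | $\sqrt N$ | $N^{2/3}$, or $\sqrt N$ at $\varepsilon=\Theta(\log N)$ | $(Ne^{-\varepsilon})^{2/3}+\sqrt N$ |

There are three regimes. For $\varepsilon\le N^{-1/3}$, verifying an arbitrary label-invariant property costs no more than privately testing uniformity. For $N^{-1/3}\le\varepsilon\le O(1)$, the cost is $N^{2/3}$ whatever the value of $\varepsilon$, and neither private coins nor extra rounds reduce it. For larger $\varepsilon$, private coins save a factor $e^{2\varepsilon/3}$ until the cost reaches $\sqrt N$.

### 1.1 Additional Related Work

Chiesa and Gur [CG18] proved that a public-coin protocol can be simulated by a tester with $O(sc)$ samples. For our problems this gives $sc=\tilde\Omega(N)$, which was the best known tradeoff. Other work treats general properties [HR24], computational soundness [HR25], verification of farness [CPSTY25] and conditional sampling [BBCS26].

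Our lower bound uses several earlier ideas. Masking the collisions of light elements with heavy elements goes back to closeness testing [BFRSW00]. Moment matching is the standard tool for symmetric properties [VV11, WY16]. Lemma 4.1 adapts the symmetric data processing argument of Liu, Cuff and Verdú [LCV17] and of Hadar, Liu, Polyanskiy and Shayevitz [HLPS19]; see also [Liu21]. What is new in that lemma is the factor gained from privacy. The reduction to independent inputs in Lemma 4.2 resembles the correlation shift in [HLPS19].

Andoni, Malkin and Nosatzki [AMN19] proved a tradeoff of the same shape, $c=\tilde\Theta(N^2/s^2)$, for two parties who test closeness from separate samples. Their bound holds for unrestricted communication. In our problem the bound is false for unrestricted communication, by [HR22].

Our first protocol uses sampling by exponential thresholds [Coh97]. Keeping a prover honest by comparing its answer with a known optimum is in the spirit of [FF93]. Our second protocol combines the tagged samples of [HR22, Her24] with a $\chi^2$ statistic as in [ADK15].

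## 2 Preliminaries

The verifier holds a dataset in $[N]^s$, drawn i.i.d. from $D$, and the prover knows $D$. The parties exchange bits, and the transcript so far determines who speaks next. Some verifier messages may be *public coins*, meaning fresh random bits that are independent of everything else. In a *public-coin* (AM) protocol, all verifier messages are of this kind. At the end, the verifier accepts or rejects.

Distances between distributions are in total variation, and $U_N$ is uniform on $[N]$. A protocol verifies a property $\Pi$ with proximity parameters $\sigma_1<\sigma_2$ if the following hold.

- **Completeness:** If $D$ is within $\sigma_1$ of $\Pi$, the honest prover is accepted with probability at least $2/3$.
- **Soundness:** If $D$ is farther than $\sigma_2$ from $\Pi$, every prover is accepted with probability at most $1/3$.

**Definition 2.1.** Two datasets are *adjacent* if they differ in one entry. A randomized function $\mathcal M$ of the dataset is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal M(X)\in E]\le e^\varepsilon\Pr[\mathcal M(X')\in E]+\delta$ for all adjacent $X,X'$ and all events $E$. A protocol is $(\varepsilon,\delta)$-DP if, for every prover strategy, the transcript together with the decision is $(\varepsilon,\delta)$-DP. It has *$(\varepsilon,\delta)$-DP messages* if this holds for the transcript alone. We omit $\delta$ when it is zero.

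Every public-coin protocol has $(0,0)$-DP messages.

We use two standard facts about privacy [DR14]. Adding $\mathrm{Lap}(\Delta/\varepsilon)$ to a statistic of sensitivity $\Delta$ is $\varepsilon$-DP. An $(\varepsilon,\delta)$-DP mechanism satisfies the inequality above with parameters $(x\varepsilon,\,xe^{(x-1)\varepsilon}\delta)$ for datasets that differ in at most $x$ entries.

We also use two standard facts about communication. If the parties' inputs are independent, then given the transcript $\tau$, the prover's input and coins are independent of the verifier's. If at most $c$ bits other than public coins are sent, then the mutual information between the inputs and $\tau$ is at most $c$.

**Theorem 2.2 ([Pan08, ASZ18]).** Fix $\sigma\in(0,1/2)$. An $(\varepsilon,\delta)$-DP tester that distinguishes $U_N$ from all distributions $\sigma$-far from it needs $\Omega\big(\sqrt N+\sqrt{N/(\varepsilon+\delta)}\big)$ samples.

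**Miscellaneous Notation.** Throughout, $N$ is sufficiently large. The symbol $\lesssim$ hides universal constants, and tildes hide powers of $\log N$. We write $\mathbf 1_a$ for the point mass at $a$. To *draw $\mathrm{Poi}(m)$ samples*, the verifier takes $2m$ samples and uses the first $\min\{\mathrm{Poi}(m),2m\}$ of them. We analyze the untruncated process, which changes probabilities by at most $1/m$.

## 3 Technical Overview

### 3.1 Lower Bound for DP Interactive Proofs

Let $\alpha=1/\log_2^2N$. Call $D$ *spread* if $D(i)\ge(1-\alpha)/N$ for all $i$. Call $D$ *half-supported* if it has at most $(\frac12+\alpha)N$ nonzero probabilities, each at least $1/N$. The two classes differ by $\frac12-o(1)$ in distance from $U_N$, by $1-o(1)$ bits in entropy, and by a factor $2-o(1)$ in support size.

**Theorem 3.1.** Consider a protocol with any number of rounds that is complete for spread distributions and sound for half-supported distributions. Suppose it uses $s$ samples, sends at most $c$ bits apart from public coins, where $c\ge1$, and has $(\varepsilon,\delta)$-DP messages with $\varepsilon\ge0$ and $\delta\le1/s$. Then
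$$s^2\,c\,e^{2\varepsilon}\ \ge\ N^2/\lceil\log_2N\rceil^{66}.$$

The intuition is as follows. Halving the support of a nearly uniform distribution creates about $s^2/N$ extra collisions. To mask them, we add a little mass at every scale between $1/N$ and roughly $e^{-\varepsilon}/s$. We then adjust the top scales so that the sample alone carries almost no evidence.

The verifier must now learn from the prover which scales its collisions belong to. Without privacy it can simply ask. With privacy, it can do little better than ask about $c$ random elements, each of which is a light collision with probability about $(s/N)^2$. Privacy permits raising that probability by a factor $e^{2\varepsilon}$.

To prove this, we decompose the difference between the two cases into *swaps*, each of which moves samples between adjacent scales. Detecting a swap amounts to detecting a correlation between otherwise independent inputs, and we bound this for arbitrary interactive protocols.

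### 3.2 An Optimal DP AM Protocol

Write $\sigma=\sigma_2-\sigma_1$.

**Theorem 3.2.** For $\varepsilon\ge1/N$, every label-invariant property has a one-round $\varepsilon$-DP public-coin protocol with $s,c\le\tilde O\big(N^{2/3}+\sqrt{N/\varepsilon}\big)\cdot\mathrm{poly}(1/\sigma)$.

The verifier announces random thresholds $u_i$ and asks for the set $\{i:u_i<D(i)\}$. This set minimizes $\sum_{i\notin S}D(i)+\sum_{i\in S}u_i$ over all sets $S$. For exponential thresholds, the verifier can estimate the minimum value by counting the distinct elements in its own sample. One comparison of sensitivity 2 therefore forces the prover to return nearly the right set.

### 3.3 Private Coins for Large $\varepsilon$

**Theorem 3.3.** Every label-invariant property has the following one-round protocols, with $\mathrm{poly}(1/\sigma)$ factors omitted.

1. For $\varepsilon\ge4$, an $\varepsilon$-DP protocol with $s,c\le\tilde O\big((Ne^{-\varepsilon})^{2/3}+\sqrt N\big)$.
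2. For $1\le k\le N/2$, a non-private public-coin protocol with $c\le\tilde O(k)$ and $s\le\tilde O(N/\sqrt k)$.

Here the verifier asks about a random set that favors its own collisions by the factor that privacy allows. Part 2 is the unbiased case, and is essentially Herman's approach with unbalanced parameters. It matches Theorem 3.1 at $\varepsilon=\delta=0$, which settles the public-coin tradeoff.

### 3.4 The Optimal Cost

**Theorem 3.4.** Fix constants $0<\sigma_1<\sigma_2<1/2$ and let $\varepsilon\ge1/N$. Put
$$k^*=(Ne^{-\varepsilon})^{2/3}+\sqrt N+\sqrt{N/\varepsilon}.$$
Every label-invariant property has a one-round $\varepsilon$-DP protocol with $\max\{s,c\}=\tilde O(k^*)$. Every $(\varepsilon,\delta)$-DP protocol for the property $\{U_N\}$ with $\delta\le1/s$ has $\max\{s,c\}=\tilde\Omega(k^*)$.

*Proof.* The upper bound is Theorem 3.2 for $\varepsilon\le4$ and Theorem 3.3 otherwise. Theorem 3.1 gives the first term of the lower bound. For the other terms, simulate the honest prover for $U_N$, as in [CG18, DDTZ26]. This yields a private uniformity tester with $s$ samples. Since $\delta\le1/s$, Theorem 2.2 gives $s\gtrsim\sqrt N+\min\{\sqrt{N/\varepsilon},N\}$, and the minimum equals $\sqrt{N/\varepsilon}$. ∎

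## 4 Lower Bound for DP Interactive Proofs

### 4.1 Detecting a correlation with private messages

**Lemma 4.1.** Let $0<p\le1/2$. The prover holds a uniform $z\in\{\pm1\}^d$. The verifier holds an independent $y\in\{0,1\}^d$ with i.i.d. Bernoulli$(p)$ entries. They send at most $c$ bits apart from public coins, and the verifier outputs $\phi\in\{0,1\}$. Suppose that for each $z$ the transcript is $(\varepsilon,\delta)$-DP with respect to changing one entry of $y$. Put $\xi_i=(y_i-p)/(1-p)$ and $G=\sum_iz_i\xi_i$. Then
$$\big(\mathbb E[\phi G]\big)^2\lesssim p\,(e^\varepsilon c+d\delta).$$

*Proof.* Reveal the two inputs in opposite orders:
$$\bar z_i=\mathbb E[z_i\mid\tau,z_{>i}],\qquad \bar y_i=\mathbb E[y_i\mid\tau,y_{<i}],\qquad \bar\xi_i=\frac{\bar y_i-p}{1-p}.$$
Let $G'=\sum_i(z_i-\bar z_i)(\xi_i-\bar\xi_i)$. Given $\tau$, the vector $z$ is independent of $(y,\phi)$, so $\mathbb E[\phi G']=0$.

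Condition on $\tau$. For $j>i$, the variable $z_i-\bar z_i$ is orthogonal to both $z_j$ and $z_j-\bar z_j$. For $j<i$, the variable $\xi_i-\bar\xi_i$ is orthogonal to both $\xi_j$ and $\xi_j-\bar\xi_j$. By conditional independence, all off-diagonal terms of $\mathbb E[GG']$ and $\mathbb E[G'^2]$ vanish, and
$$\mathbb E[GG']=\mathbb E[G'^2]=\sum_i\mathbb E\big[(1-\bar z_i^2)(\xi_i^2-\bar\xi_i^2)\big].$$
Since $\mathbb E[G^2]=\sum_i\mathbb E[\xi_i^2]$, we obtain
$$\big(\mathbb E[\phi G]\big)^2\le\mathbb E\big[(G-G')^2\big]\le\sum_i\mathbb E\big[\bar z_i^2\xi_i^2+\bar\xi_i^2\big].\tag{1}$$

We now use privacy. Every $[0,1]$-valued function $F$ of $(\tau,z,y_{-i})$ satisfies
$$\mathbb E[F\mid y_i=1]\le e^\varepsilon\,\mathbb E[F\mid y_i=0]+\delta\le2e^\varepsilon\,\mathbb E[F]+\delta.\tag{2}$$
We have $\xi_i^2=1$ when $y_i=1$, and $\xi_i^2\le2p$ otherwise. Taking $F=\bar z_i^2$ gives
$$\mathbb E[\bar z_i^2\xi_i^2]\le p\big(4e^\varepsilon\,\mathbb E[\bar z_i^2]+\delta\big).\tag{3}$$

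Next let $\mathcal B$ be the event $\bar y_i>4e^\varepsilon p$, and let $\beta=\Pr[\mathcal B\mid y_i=1]$. Then $p\beta=\mathbb E[\bar y_i;\mathcal B]\ge4e^\varepsilon p\Pr[\mathcal B]$. So (2) gives $\beta\le\beta/2+\delta$, that is, $\beta\le2\delta$.

On $\mathcal B$ we use $(\bar y_i-p)^2\le\bar y_i$. Off $\mathcal B$ we use the bound $(q-p)^2\le2\max\{p,q\}\,\mathrm{kl}(q\|p)$ for the binary divergence. Thus
$$\mathbb E[\bar\xi_i^2]\le4\,\mathbb E\big[(\bar y_i-p)^2\big]\le32e^\varepsilon p\,\mathbb E\big[\mathrm{kl}(\bar y_i\|p)\big]+8p\delta.\tag{4}$$

The chain rule gives $\sum_i\mathbb E[\mathrm{kl}(\bar y_i\|p)]=I(y;\tau)\le c$. Together with Pinsker's inequality, it also gives $\sum_i\mathbb E[\bar z_i^2]\le2I(z;\tau)\le2c$. Substituting (3) and (4) into (1) completes the proof. ∎

### 4.2 Swaps

Fix a protocol as in Theorem 3.1 and a finite set $\mathcal A$ of positive reals. A probability measure $J$ on $\mathcal A\times\{0,1,2,\dots\}$ defines the following experiment.

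1. Draw $N$ independent pairs $(\hat\lambda_i,X_i)\sim J$.
2. The prover follows the honest strategy for the distribution proportional to $\hat\lambda$. If that distribution is not spread, it follows a fixed default strategy.
3. The verifier forms the multiset with $X_i$ copies of each $i$, padded to size $s$ with copies of $1$ if it is smaller. Its dataset is a uniformly random ordered $s$-tuple drawn from this multiset without replacement.

The datasets before and after increasing one count by one can be coupled to differ in at most one entry. If padding is present, the new item replaces a pad. Otherwise the multiset has $r\ge s$ items, and with probability $s/(r+1)$ the new item overwrites a uniformly random position. Hence, for fixed $\hat\lambda$, the transcript is $(x\varepsilon,\,xe^{(x-1)\varepsilon}\delta)$-DP with respect to switching one count between $0$ and $x$.

Let $f(\hat\lambda,X)$ be the acceptance probability given the pairs, and let $\mathrm{acc}(J)$ be its expectation. The derivative of $\mathrm{acc}$ at $J$ in the direction of a signed measure $\Delta$ is
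$$\partial_J[\Delta]=\sum_{i=1}^N\sum_{\hat\lambda,X}f(\hat\lambda,X)\,\Delta(\hat\lambda_i,X_i)\prod_{l\ne i}J(\hat\lambda_l,X_l).$$
It is linear in $\Delta$, and $|\partial_J[\Delta]|\le N\|\Delta\|_1$.

**Lemma 4.2.** Let $a\ne a'$ lie in $\mathcal A$, let $x\ge1$, and let $\Sigma=(\mathbf 1_a-\mathbf 1_{a'})\otimes(\mathbf 1_x-\mathbf 1_0)$. Suppose $J(a,0),J(a',0)\ge A$ and $J(a,x),J(a',x)\ge B$, where $A\ge B>0$. Then
$$\partial_J[\Sigma]^2\lesssim\frac{x\,e^{x\varepsilon}}{AB}\big(c+e^{-\varepsilon}NA\delta\big).$$

*Proof.* Let $P$ put mass $A$ on each of $(a,0),(a',0)$ and mass $B$ on each of $(a,x),(a',x)$. View $J$ as a mixture of the nonnegative measures $P$ and $J-P$. Call a coordinate *active* if it is drawn from $P$, which has probability $2(A+B)$.

For an active coordinate, set $z_i=1$ if $\hat\lambda_i=a$ and $z_i=-1$ otherwise, and set $y_i=X_i/x$. Then $z_i$ is uniform, and $y_i$ is an independent Bernoulli variable with mean $p=B/(A+B)\le1/2$.

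The variable $\xi$ of Lemma 4.1 takes the values $1$ and $-B/A$. So $\Sigma$ has density $z\xi/B$ with respect to $P$, and
$$\partial_J[\Sigma]=\frac1B\,\mathbb E\Big[\phi\sum_{i\text{ active}}z_i\xi_i\Big],$$
where $\phi$ is the verifier's decision.

Fix the active set, of size $d$, and all inactive pairs. Lemma 4.1 now applies with privacy parameters $(x\varepsilon,\,xe^{(x-1)\varepsilon}\delta)$. Average using Jensen's inequality, and substitute $p\le B/A$ and $p\,\mathbb E[d]=2NB$. ∎

### 4.3 The hard instances

Put
$$K=\lceil\log_2N\rceil,\qquad\mu=Ks/N,\qquad\theta=K^{-4},\qquad\zeta=\mu e^\varepsilon\sqrt c.$$
Suppose Theorem 3.1 fails, so that $\zeta\le K^{-32}$.

**Scales.** Let $L$ be the largest integer with $h:=2^L\mu\le K^{-6}e^{-\varepsilon}$. Then $h>K^{-6}e^{-\varepsilon}/2$, so $\mu/h\le2K^6\zeta$, and $2\le L\le K$. Let $b_k=k^2h$ for $1\le k\le K$. The set $\mathcal A=\{a_0<\dots<a_n\}$ consists of
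$$\mu,\ 2\mu,\ 4\mu,\ \dots,\ 2^L\mu=b_1,\ b_2,\ \dots,\ b_K.$$
Thus $n\le2K$, $a_{j+1}\le4a_j$ and $a_j\le K^{-4}e^{-\varepsilon}$. Define $\pi(a_j)=\theta\mu/a_j$ for $j\ge1$, and give $a_0$ the remaining mass, which is at least $1-2K\theta$.

**Matching moments.** Let $\omega=\pi(a_0)\big(\frac12\mathbf 1_0+\frac12\mathbf 1_{2\mu}-\mathbf 1_\mu\big)$.

**Lemma 4.3.** There are reals $w_1,\dots,w_K$ with $|w_k|\le32(\mu/h)^2$ such that $\nu=\omega-\sum_kw_k\mathbf 1_{b_k}$ has vanishing moments of orders $0,\dots,K-1$. In particular, $\sum_kw_k=\sum_kw_kb_k=0$.

*Proof.* Let $\ell_k$ be the Lagrange basis polynomials for the nodes $b_k$, and set $w_k=\int\ell_k\,d\omega$. This gives the moment identities. For complex $|u|\le h$,
$$|\ell_k(u)|\le\prod_{l\ne k}\frac{l^2+1}{|l^2-k^2|}\le\prod_{l\ge1}\Big(1+\frac1{l^2}\Big)\cdot\frac{2(K!)^2}{(K-k)!\,(K+k)!}\le8.$$
Cauchy's estimate on discs of radius $h/2$ gives $|\ell_k''|\le64/h^2$ on $[0,2\mu]$. Finally, $|w_k|\le\frac{\mu^2}2\max_{[0,2\mu]}|\ell_k''|$. ∎

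Note that $|w_k|/\pi(b_k)\le32K^6\mu/h\le1/2$. Let $W=\sum_k\max\{w_k,0\}\le32K(\mu/h)^2$.

**The two laws.** In both laws we draw $\hat\lambda\sim\pi$, then a true rate $\lambda$, and then $X\sim\mathrm{Poi}(\lambda)$. For $J_0$, take $\lambda=\hat\lambda$. For $J_1$, choose $\lambda$ as follows.

- If $\hat\lambda=\mu$, then $\lambda$ is uniform on $\{0,2\mu\}$.
- If $\hat\lambda=b_k$ and $w_k>0$, then with probability $w_k/\pi(b_k)$ the rate $\lambda$ is a random node $b_l$, chosen with probability $\max\{-w_l,0\}/W$.
- In all remaining cases, $\lambda=\hat\lambda$.

Under $J_1$ the true rate has law $\pi+\nu$. We also have $J_1\ge J_0/2$ pointwise. In row $a_0$, the ratio $J_1/J_0$ is $2^{x-1}e^{-\mu}$ for $x\ge1$ and is at least $1$ for $x=0$. In every other row, $\lambda=\hat\lambda$ with probability at least $1/2$.

**Lemma 4.4.** $\mathrm{acc}(J_0)\ge\frac23-o(1)$ and $\mathrm{acc}(J_1)\le\frac13+o(1)$.

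*Proof.* Let $D$ be proportional to $(\lambda_i)$. Under either law, the sum of $\lambda_i$ over coordinates with $\hat\lambda_i\ne\mu$ has expectation $n\theta N\mu\le2K^{-3}N\mu$. Here we used $\sum_kw_kb_k=0$. By Markov's inequality, this sum is at most $\alpha N\mu$ with probability $1-o(1)$. Under $J_0$, it follows that $D$ is spread.

Under $J_1$, with probability $1-o(1)$, the pairs $(\hat\lambda_i,\lambda_i)=(\mu,0)$ and $(\mu,2\mu)$ each occur $(\frac12\pm\alpha)N$ times. The total rate is then at most $2N\mu$, and every nonzero rate is at least $2\mu$. So $D$ is half-supported.

In both cases the total rate is at least $N\mu/2=Ks/2$, so $\sum_iX_i\ge s$ with probability $1-o(1)$. Given this event and $(\hat\lambda,\lambda)$, the dataset is i.i.d. from $D$ and the prover's strategy is fixed. Apply completeness under $J_0$ and soundness under $J_1$. ∎

### 4.4 Proof of Theorem 3.1

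Let $\Delta=J_1-J_0$. We show that $|\partial_J[\Delta]|=o(1)$, uniformly over $J$ on the segment from $J_0$ to $J_1$. Integrating along the segment then contradicts Lemma 4.4.

Define $t_j(x)=\sum_{l\le j}\Delta(a_l,x)$ and $\Sigma_{j,x}=(\mathbf 1_{a_j}-\mathbf 1_{a_{j+1}})\otimes(\mathbf 1_x-\mathbf 1_0)$. Each row of $\Delta$ sums to zero. Summation by parts therefore gives the absolutely convergent expansion
$$\Delta=\sum_{j<n}\sum_{x\ge1}t_j(x)\,\Sigma_{j,x}+\mathbf 1_{a_n}\otimes t_n.\tag{5}$$

**The remainder.** We have $t_n=\int\mathrm{Poi}(\lambda)\,d\nu(\lambda)$. Also $\mathrm{Poi}(\lambda)=\sum_r\frac{\lambda^r}{r!}(\mathbf 1_1-\mathbf 1_0)^{*r}$, where $*$ denotes convolution. The terms with $r<K$ vanish by Lemma 4.3. Since $\|\nu\|_1\le3$ and $\nu$ is supported on $[0,1/2]$,
$$\big|\partial_J[\mathbf 1_{a_n}\otimes t_n]\big|\le3N\sum_{r\ge K}\frac1{r!}=o(1).$$

**The coefficients.** Row $a_0$ contributes $\pi(a_0)\frac{\mu^x}{x!}(2^{x-1}e^{-2\mu}-e^{-\mu})$ to $t_j(x)$. In absolute value this is at most $\mu^2$ for $x=1$, and at most $(2\mu)^x/x!$ for $x\ge2$.

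The other rows contribute nothing when $j<L$. When $j\ge L$, they contribute at most $Wb_K^x/x!$ in absolute value, and in that case $b_K\le K^2a_j\le K^4h$. Hence $|t_j(1)|\le\mu^2$ for $j<L$, and in all other cases
$$|t_j(x)|\lesssim K^9\mu^2\,\frac{(K^2a_j)^{x-2}}{x!}.\tag{6}$$

**The swaps.** Since $J\ge J_0/2$, Lemma 4.2 applies to $\Sigma_{j,x}$ with
$$A=\frac{\theta\mu}{16a_j},\qquad B=A\,\frac{a_j^x}{x!}.$$
From $\delta\le1/s$ we get $NA\delta\le\theta N/s\le1/\mu$. Moreover, $\mu^2e^{2\varepsilon}(c+e^{-\varepsilon}/\mu)=\zeta^2+\mu e^\varepsilon\le2\zeta$. Therefore
$$\partial_J[\Sigma_{j,x}]^2\lesssim K^8\,\zeta\,\mu^{-4}\,x\cdot x!\,\Big(\frac{e^\varepsilon}{a_j}\Big)^{x-2}.\tag{7}$$

**Summing up.** For $x=1$ and $j<L$, (7) gives $\big(t_j(1)\,\partial_J[\Sigma_{j,1}]\big)^2\lesssim K^8\zeta$. In all other cases, (6) and (7) give
$$\big(t_j(x)\,\partial_J[\Sigma_{j,x}]\big)^2\lesssim K^{26}\zeta\,\frac{(K^4a_je^\varepsilon)^{x-2}}{(x-1)!}.$$
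The factor $(K^4a_je^\varepsilon)^{x-2}$ is at most $1$ for $x\ge2$. It is at most $2K^2$ for $x=1$ and $j\ge L$. Summing over (5),
$$|\partial_J[\Delta]|\lesssim K^{15}\sqrt\zeta\,\sum_{x\ge1}\frac1{\sqrt{(x-1)!}}+o(1)=o(1),$$
because $\zeta\le K^{-32}$. This is the required contradiction. ∎

**Remark 4.5.** The cheating prover merely runs the honest strategy on a different distribution. So Theorem 3.1 also holds when soundness is required only against nonuniform provers as efficient as the honest one. In particular, the $\tilde O(\sqrt N)$ argument systems of [HR25] have no counterpart that satisfies Definition 2.1 with constant $\varepsilon$ and $\delta\le1/s$.

## 5 An Optimal DP AM Protocol

Let $\gamma=c_0\sigma^2/\ln(4N/\sigma)$, where $c_0$ is a sufficiently small universal constant. Below, $C$ is a sufficiently large universal constant.

### 5.1 Reducing to truncated masses

For $t\ge0$, define $M_D(t)=\sum_i\min\{D(i),t\}$. This function determines $D$ up to relabeling, and it does so stably.

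**Lemma 5.1.** If $\eta:=\sup_t|M_D(t)-M_Q(t)|<\sigma^2/(16\ln(4N/\sigma))$, then some relabeling of $Q$ is within distance $\sigma$ of $D$.

*Proof.* Let $n_D(u)=|\{i:D(i)>u\}|$, so that $M_D(t)=\int_0^tn_D$. After both distributions are sorted, their distance is $\int_0^1(n_D-n_Q)_+$. Put $\beta=\sigma/4$. By monotonicity,
$$\beta u\,n_D((1+\beta)u)\le M_D((1+\beta)u)-M_D(u)\le\beta u\,n_Q(u)+2\eta.$$
Hence $(n_D(u)-n_Q(u))_+\le n_D(u)-n_D((1+\beta)u)+2\eta/(\beta u)$. The integral of this over $[\beta/N,1]$ is at most $\beta+(2\eta/\beta)\ln(N/\beta)$. The interval $[0,\beta/N]$ adds at most $\beta$. The total is less than $\sigma$. ∎

In an *estimation protocol with cutoff $t_0\le1$*, the verifier either rejects or computes a function $\hat M$ on $[0,t_0]$. We require the following, for a universal constant $C_0$.

- **Completeness:** The honest prover is rejected with probability at most $1/10$.
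- **Soundness:** For every prover, the probability that the verifier does not reject and $\sup_{t\le t_0}|\hat M(t)-M_D(t)|>C_0\gamma$ is at most $1/10$.

**Lemma 5.2.** An estimation protocol with cutoff $t_0$ yields a protocol with error at most $1/4$ for any label-invariant property $\Pi$. The conversion adds no communication. It uses $n=O\big(\gamma^{-2}t_0^{-1}\log N+1/(\gamma\varepsilon)\big)$ fresh samples and is $\varepsilon$-DP with respect to them.

*Proof.* Let $\hat D$ be the empirical distribution of the fresh samples, and set $\hat M(t)=M_{\hat D}(t)$ for $t>t_0$. For such $t$, every distribution $Q$ satisfies
$$M_Q(t)=1-\max_{|S|\le1/t_0}\big(Q(S)-t|S|\big).$$
By Hoeffding's inequality and a union bound over $S$, with probability $0.99$ the extension has error at most $C_0\gamma$ for all $t>t_0$.

Let $\Gamma=\inf_Q\sup_t|\hat M(t)-M_Q(t)|$, where $Q$ ranges over the distributions within $\sigma_1$ of $\Pi$. This statistic has sensitivity $1/n$ in the fresh samples. The verifier accepts if it has not already rejected and $\Gamma+\mathrm{Lap}(1/(n\varepsilon))\le2C_0\gamma$. The noise has magnitude at most $C_0\gamma$ with probability $0.99$.

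Completeness follows by taking $Q=D$. Outside the failure events, acceptance implies $\sup_t|M_D(t)-M_Q(t)|\le5C_0\gamma$ for some admissible $Q$. By Lemma 5.1 and label-invariance, $D$ is then within $\sigma_2$ of $\Pi$. ∎

**Lemma 5.3.** Let $F$ be a random nondecreasing function on $[0,t_0]$ whose mean is continuous with values in $[0,1]$. If $\operatorname{Var}F(t)\le\gamma^3/300$ for all $t$, then $\sup_t|F(t)-\mathbb EF(t)|\le2\gamma$ with probability at least $0.99$.

*Proof.* Choose at most $3/\gamma$ points, including the endpoints, so that the mean grows by at most $\gamma$ between neighbors. Apply Chebyshev's inequality at these points and monotonicity between them. ∎

### 5.2 The protocol

**Algorithm 1.** Set $m=\lceil C\gamma^{-3}(N^{2/3}+\sqrt{N/\varepsilon})\rceil$ and $\kappa=\gamma^2m/N$.

1. The verifier uses public coins to specify pairwise independent thresholds $u_1,\dots,u_N$, each exponential with mean $1/m$.
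2. The prover sends a set $S\subseteq[N]$. The honest answer is $S^*=\{i:u_i<D(i)\}$. The verifier rejects if $|S|>100m$.
3. The verifier draws $\mathrm{Poi}(m)$ samples. Let $Y$ be the number of samples outside $S$, and let $Z$ be the number of distinct elements among all the samples. The verifier rejects if
$$\sum_{i\in S}u_i+\frac{Y-Z+\mathrm{Lap}(2/\varepsilon)}m>\kappa.\tag{8}$$
4. For $t\le1/m$, the verifier sets $\hat M(t)=\frac1m\sum_{i\in S:\,u_i\le t}e^{mu_i}$.

Step 1 needs only $O(\log N)$ bits. Let $H$ be the least power of two that is at least $100N$. The coins specify pairwise independent uniform values $k_i\in\{0,\dots,H-1\}$. The verifier sets $u_i=-\frac1m\ln\frac{k_i+v_i}H$, where the $v_i$ are independent, uniform on $(0,1)$, and not sent. The values $k_i$ determine $S^*$ except with probability $N/H\le0.01$. Soundness will hold even if the prover sees the $v_i$.

### 5.3 Proof of Theorem 3.2

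Define $\mathrm{err}(S)=\sum_{i\in S\triangle S^*}|D(i)-u_i|$. For every $S$,
$$\sum_{i\in S}u_i+\sum_{i\notin S}D(i)=\sum_i\min\{D(i),u_i\}+\mathrm{err}(S).$$

The sum $\sum_i\min\{D(i),u_i\}$ has mean $\frac1m\sum_i(1-e^{-mD(i)})=\mathbb E[Z]/m$. Its variance is at most $\sum_i\mathbb E[D(i)u_i]=1/m$. The variance of $Z/m$ is also at most $1/m$. Given the thresholds and $S$, the variable $Y/m$ has mean $\sum_{i\notin S}D(i)$ and variance at most $1/m$.

Our choice of $m$ gives $m^{-1/2}+1/(\varepsilon m)\le2\kappa/C$. By Chebyshev's inequality, for every prover, the left side of (8) is within $\kappa$ of $\mathrm{err}(S)$ with probability at least $0.99$.

**Completeness.** We have $\mathrm{err}(S^*)=0$ and $\mathbb E|S^*|\le m$. So the honest prover is rejected with probability less than $1/10$.

**Soundness.** Outside the failure event above, passing (8) implies $\mathrm{err}(S)\le2\kappa$. Then at most $2\kappa N/\gamma=2\gamma m$ elements of $S\triangle S^*$ satisfy $|D(i)-u_i|>\gamma/N$.

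Each $u_i$ has density at most $m$. So the expected number of $i\in[N]$ with $|D(i)-u_i|\le\gamma/N$ is at most $2\gamma m$, and with probability $0.99$ there are at most $200\gamma m$ of them. Hence $|S\triangle S^*|\le202\gamma m$.

Let $M^*$ be the function that Step 4 computes from $S^*$. Each element contributes at most $e/m$, so $\sup_t|\hat M(t)-M^*(t)|\le202e\gamma$. Furthermore,
$$\mathbb E[M^*(t)]=\sum_i\frac1m\int_0^{\min\{D(i),t\}}e^{mu}\cdot me^{-mu}\,du=M_D(t),$$
and $\operatorname{Var}M^*(t)\le e/m$. By Lemma 5.3, Algorithm 1 is an estimation protocol with cutoff $1/m$. Lemma 5.2 turns it into a verification protocol.

**Privacy.** The transcript and the function in Step 4 do not depend on the dataset. The statistic $Y-Z$ has sensitivity 2. The Laplace mechanisms in Step 3 and in Lemma 5.2 use disjoint samples, so the whole protocol is $\varepsilon$-DP.

**Cost.** The communication is $O(m\log N)$. Since $1/\varepsilon\le\sqrt{N/\varepsilon}$, the sample complexity is $O(\gamma^{-2}m\log N)$. ∎

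## 6 Private Coins for Large $\varepsilon$

The verifier first replaces each sample by a uniform element with probability $1/2$. This preserves adjacency and maps $D$ to $(D+U_N)/2$. Applying the same map to $\Pi$ preserves label-invariance and halves all distances. We may therefore assume that $D(i)\ge1/(2N)$ for all $i$.

### 6.1 The protocol

The parameters $m$, $\rho$ and $w\ge1$ will satisfy
$$\rho w^2\le\tfrac12,\qquad m\rho\ge C\gamma^{-5},\qquad m^2\rho w^2\ge C\gamma^{-4}N.\tag{9}$$
We construct an estimation protocol with cutoff $\gamma/m$. If $m>N$, the estimate $\hat M=0$ already works, since $M_D(t)\le Nt$. So assume $m\le N$. Put $\lambda_i=mD(i)$ and $\rho_x=\rho w^{\min\{x,2\}}$.

**Algorithm 2.**

1. The verifier draws $\mathrm{Poi}(m)$ samples, with counts $X_i$. It includes each $i$ in a set $R$ independently with probability $\rho_{X_i}$. It rejects if $|R|>100(\rho N+\rho w^2m)$, and otherwise sends $R$.
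2. The prover sends a tag $q_i\in[m/(2N),1/\gamma]$ for each $i\in R$. The honest tag is $\lambda_i$ rounded up to a power of $1+\gamma$ and then capped at $1/\gamma$.
3. Let $g_i(0)=q_i$, $g_i(1)=-2$, $g_i(2)=2/q_i$, and $g_i(x)=0$ for $x>2$. The verifier rejects if
$$T:=\frac1m\sum_{i\in R}\frac{g_i(X_i)}{\rho_{X_i}}>400\gamma^2.$$
4. For $t\le\gamma/m$, the verifier sets $\hat M(t)=\frac1{m\rho w}\sum_{i\in R:\,X_i=1}\min\{1,mt/q_i\}$.

**Lemma 6.1.** Under (9), Algorithm 2 is an estimation protocol with cutoff $\gamma/m$, and it has $\ln(2w)$-DP messages.

*Proof.* Let $r_i=\Pr[i\in R]$, and define
$$W=\frac1m\sum_{i\in R}\frac{\lambda_i}{r_i},\qquad E=\frac1m\sum_{i\in R}\frac{e^{-\lambda_i}(\lambda_i-q_i)^2}{r_i\,q_i}.$$
Since $\mathbb E[W]=1$, we have $W\le100$ with probability at least $0.99$.

Condition on such an $R$ and on the prover's coins, which fixes the tags. The counts remain independent. For $i\in R$, the conditional probability of $X_i=x$ is $\rho_xe^{-\lambda_i}\lambda_i^x/(x!\,r_i)$. Thus $T$ has conditional mean $E$, and its conditional variance is at most
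$$\frac1{m^2}\sum_{i\in R}\frac{e^{-\lambda_i}}{r_i}\Big(\frac{q_i^2}\rho+\frac{4\lambda_i}{\rho w}+\frac{2\lambda_i^2}{q_i^2\rho w^2}\Big)\le\frac{\gamma^4}m\sum_{i\in R}\frac{e^{-\lambda_i}}{r_i}\Big(q_i+\lambda_i+\frac{\lambda_i^2}{q_i}\Big)\le\gamma^4(E+3W).$$
The first inequality uses (9) and the allowed range of $q_i$. By Chebyshev's inequality, with probability at least $0.99$,
$$|T-E|\le10\gamma^2\sqrt{E+300}\le E/2+250\gamma^2.\tag{10}$$

**Completeness.** Honest tags satisfy $e^{-\lambda_i}(\lambda_i-q_i)^2/q_i\le\gamma^2\lambda_i$. For $\lambda_i\le1/\gamma$ this follows from the rounding, and for larger $\lambda_i$ it follows from $\lambda^2e^{-\lambda}\le1$. So $E\le100\gamma^2$, and (10) gives $T\le400\gamma^2$. Also $\mathbb E|R|\le\rho N+\rho w^2m$, so Step 1 rejects with probability at most $0.01$.

**Soundness.** If Step 3 is passed and (10) holds, then $E\le1300\gamma^2$. Let $M^*$ be the function in Step 4 with $\lambda_i$ in place of $q_i$. For every $t$,
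$$\big|\min\{1,mt/q_i\}-\min\{1,mt/\lambda_i\}\big|\le\frac{|\lambda_i-q_i|}{\sqrt{\lambda_iq_i}}.$$
By Cauchy–Schwarz, the conditional expectation of $\sup_t|\hat M(t)-M^*(t)|$ is therefore at most
$$\frac1m\sum_{i\in R}\frac{\lambda_ie^{-\lambda_i}}{r_i}\cdot\frac{|\lambda_i-q_i|}{\sqrt{\lambda_iq_i}}\le\sqrt{WE}.$$
With probability at least $0.99$ the supremum is at most $100\sqrt{WE}$. On the events above, this is $O(\gamma)$.

Without conditioning, $M^*(t)$ has mean $\sum_ie^{-\lambda_i}\min\{D(i),t\}$. This is within $t\sum_i\lambda_i=mt\le\gamma$ of $M_D(t)$. The variance is at most $1/(m\rho w)$, so Lemma 5.3 applies. The failure probabilities add up to less than $1/10$.

**Privacy.** Replacing one sample raises at most one count and lowers at most one count, each by one. Raising a count multiplies the probability of any given $R$ by at most $w$. Lowering a count multiplies it by at most $2$, because every $\rho_x\le1/2$. The transcript is a post-processing of $R$. ∎

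### 6.2 Proof of Theorem 3.3

Lemmas 5.2 and 6.1 give a verification protocol with error at most $1/4$. Up to $\mathrm{poly}(1/\sigma)$ factors, it has $s=\tilde O(m)$ and $c=\tilde O(\rho N+\rho w^2m)$.

For part 1, let $m_0=(Ne^{-\varepsilon})^{2/3}+\sqrt N$, and take
$$\rho=m_0/N,\qquad w=\min\{e^\varepsilon/38,\ (2\rho)^{-1/2}\},\qquad m=C'\gamma^{-5}m_0.$$
Then $w\ge1$ and $m_0\rho\ge1$. Also $m_0^2\rho w^2\gtrsim\min\{m_0^3e^{2\varepsilon}/N,\ m_0^2\}\ge N$. So (9) holds for a large constant $C'$.

Finally, the verifier flips its decision with probability $1/20$, which keeps the error below $1/3$. Given any dataset and transcript, each decision now has probability between $1/20$ and $19/20$. The transcript and decision together are therefore DP with parameter $\ln(2w)+\ln19\le\varepsilon$.

For part 2, take $w=1$, $\rho=k/N$ and $m=C\gamma^{-5}N/\sqrt k$, which satisfy (9). The set $R$ is now independent of the sample. By choosing its size and then its elements, the verifier can generate it from $\tilde O(k)$ public coins, up to $o(1)$ error in total variation. ∎

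## 7 Future Work

1. Our bounds are tight for constant proximity parameters. What is the optimal dependence on $\sigma$?
2. Theorem 3.1 concerns information-theoretic privacy. Which cryptographic assumptions are needed to reach cost $\sqrt N$ under computational differential privacy?
3. Algorithm 1 uses only $O(\log N)$ public coins. Can one-message (MA) proofs for label-invariant properties reach cost $N^{1-\Omega(1)}$?
4. What is the optimal cost of privately verifying general, efficiently decidable properties? Theorem 3.1 shows that it is $\tilde\Omega(N^{2/3})$ for constant $\varepsilon$.

## References

- [ADK15] J. Acharya, C. Daskalakis, G. Kamath. Optimal testing for properties of distributions. NeurIPS 2015.
- [AMN19] A. Andoni, T. Malkin, N. S. Nosatzki. Two party distribution testing: communication and security. ICALP 2019. arXiv:1811.04065.
- [ASZ18] J. Acharya, Z. Sun, H. Zhang. Differentially private testing of identity and closeness of discrete distributions. NeurIPS 2018. arXiv:1707.05128.
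- [BBCS26] A. Biswas, M. Bun, C. Canonne, S. Sivakumar. Interactive proofs for distribution testing with conditional oracles. ITCS 2026.
- [BFRSW00] T. Batu, L. Fortnow, R. Rubinfeld, W. Smith, P. White. Testing that distributions are close. FOCS 2000.
- [CG18] A. Chiesa, T. Gur. Proofs of proximity for distribution testing. ITCS 2018.
- [Coh97] E. Cohen. Size-estimation framework with applications to transitive closure and reachability. J. Comput. Syst. Sci., 1997.
- [CPSTY25] C. Canonne, S. Polgar, A. V. Singh, A. Thyagarajan, Q. Yang. Verification of statistical properties: redefining the possible. ECCC TR25-199.
- [DDTZ26] E. Du, C. Dwork, P. Tankala, L. Zhang. Differentially private verification of distribution properties. arXiv:2604.10819.
- [DR14] C. Dwork, A. Roth. The algorithmic foundations of differential privacy. Found. Trends Theor. Comput. Sci., 2014.
- [FF93] J. Feigenbaum, L. Fortnow. Random-self-reducibility of complete sets. SIAM J. Comput., 1993.
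- [Her24] T. Herman. Public coin interactive proofs for label-invariant distribution properties. APPROX/RANDOM 2024.
- [HLPS19] U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz. Communication complexity of estimating correlations. STOC 2019. arXiv:1901.09100.
- [HR22] T. Herman, G. Rothblum. Verifying the unseen: interactive proofs for label-invariant distribution properties. STOC 2022.
- [HR23] T. Herman, G. Rothblum. Doubly-efficient interactive proofs for distribution properties. FOCS 2023.
- [HR24] T. Herman, G. Rothblum. Interactive proofs for general distribution properties. FOCS 2024.
- [HR25] T. Herman, G. Rothblum. How to verify any (reasonable) distribution property: computationally sound argument systems for distributions. ICLR 2025.
- [LCV17] J. Liu, P. Cuff, S. Verdú. Secret key generation with limited interaction. IEEE Trans. Inf. Theory, 2017.
- [Liu21] J. Liu. A few interactions improve distributed nonparametric estimation, optimally. arXiv:2107.00211.
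- [Pan08] L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. IEEE Trans. Inf. Theory, 2008.
- [VV11] G. Valiant, P. Valiant. Estimating the unseen, STOC 2011; and The power of linear estimators, FOCS 2011.
- [WY16] Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. IEEE Trans. Inf. Theory, 2016.
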